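\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Densities by a telescoping sum]{Densities for stochastic equations with rough coefficients by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Romito's results on the density of a stochastic differential equation with rough coefficients: the basic Besov bound, its local version, the case of an integrable drift, and the improved summability. The density is written as a telescoping series of Gaussian mixtures, whose terms are estimated by the mean value theorem. The argument also reaches the endpoint regularity and H\"older continuity.
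\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give a simpler proof of the main results of Romito \cite{Rom} on the equation
\begin{equation}\label{e:sde}
  dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x\in\R^d,
\end{equation}
where $B$ is a $d'$-dimensional Brownian motion. The basic assumption is that, for some $\beta\in(0,1)$,
\begin{equation}\label{e:hyp}
  b\text{ is bounded},\qquad
  \sigma\in C^\beta_b(\R^d;\R^{d\times d'}),\qquad
  \inf_{\R^d}\det(\sigma\sigma^\star)>0.
\end{equation}
The core result of \cite[Section 2]{Rom} is that $X_t$ then has a density in $B^\gamma_{1,\infty}$ for all $\gamma<\beta$. Three extensions are the main contribution of that paper.
\begin{itemize}
\item The result holds locally if the assumptions hold on a ball \cite[Theorem 4.1]{Rom}.
\item If $\sigma=I$ and $b\in L^q(0,T;L^p)$ with $\frac2q+\frac dp<1$, it holds for $\gamma<1-\frac2q$, with a bound on the blow-up as $t\to0$ \cite[Theorem 5.1]{Rom}.
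\item Under \eqref{e:hyp} the density is in $B^\gamma_{p,\infty}$ for $\gamma<\beta$ and $p<\frac d{d-\beta}$ \cite[Theorem 6.1]{Rom}.
\end{itemize}
We prove all four statements, each in a stronger form.

The elementary approach to such results starts with Fournier and Printems \cite{FP}. They compare $X_t$ with the conditionally Gaussian variable obtained by freezing the noise coefficient at time $t-\eps$. Debussche and Romito \cite{DR} made the comparison work in every dimension through Besov spaces, and Debussche and Fournier \cite{DF} gave an elementary proof of the required smoothing lemma. Bally and Caramellino \cite{BC} recast the comparison as an interpolation inequality. In all these works $X_t$ and its approximation are close only in a weak distance, and an analytic step has to convert this into a density. In \cite{DR,DF,Rom} that step uses H\"older test functions, differences of high order, an optimization in $\eps$, and the smoothing lemma.

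We keep the approximation of \cite{FP}, but we compare \emph{two consecutive approximations}, frozen at $t-2\eps$ and at $t-\eps$. Given the past at time $t-\eps$, both are Gaussian at the same scale, with nearly the same mean and covariance. Their densities are therefore close in $L^1$, and the conversion step disappears. It only remains to sum a geometric series. The proofs use nothing beyond It\^o calculus and the inequalities of H\"older, Young and Burkholder--Davis--Gundy.

The series can be seen as a discrete relative of Duhamel's formula and of the parametrix expansion. For Markovian equations the parametrix gives finer information, including Gaussian bounds and H\"older estimates \cite{MPZ}, so in that setting what we offer is the proof. We construct no fundamental solution and need neither uniqueness nor the Markov property. Related ideas appear in \cite{AGRT}, where sewing and duality are combined for additive fractional noise. The total variation distance between a diffusion with smooth coefficients and its Euler step is studied in \cite{BPP}.

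Section~\ref{s:core} proves the core result, with $\gamma=\beta$ allowed. Section~\ref{s:local} localizes it, and Section~\ref{s:drift} treats integrable drifts. In Section~\ref{s:more} we obtain $B^\beta_{p,\infty}$ for every $p\in[1,\infty]$. This includes H\"older continuity, which the method of \cite{Rom} reaches only for $d=1$ and $\beta>\frac12$. Section~\ref{s:path} applies the argument to path-dependent equations. Appendix~\ref{s:app} contains the definition of the norms and two calculus lemmas. We do not discuss the other variants in \cite{Rom} (smoother drifts, estimates across the degeneracy set of $\sigma$, hypoelliptic and L\'evy equations, stochastic PDEs).

Throughout, coefficients are Borel functions. A \emph{solution} is any continuous adapted process, on a filtered space carrying an $(\Fs_t)$-Brownian motion, for which the integrals in the equation exist almost surely and the equation holds. We write $\E_s$ for the conditional expectation given $\Fs_s$, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $p'$ for the conjugate exponent of $p$. Constants, including those hidden in $\lesssim$, never depend on $t$, $x$ or the index $k$ below.

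\section{The core identity}\label{s:core}

Let $g_a$ be the centred Gaussian density with covariance $a$. For a fixed $\Lambda\geq1$, let $\Sc$ be the set of symmetric matrices $a$ with $\Lambda^{-1}I\leq a\leq\Lambda I$. Consider a continuous adapted process $X$ and an adapted process $(\sigma_s)$ such that $a_s:=\sigma_s\sigma_s^\star\in\Sc$. Under \eqref{e:hyp} we take $\sigma_s=\sigma(X_s)$ and $\Lambda$ large.

Fix $t>0$ and set, for $k\geq0$,
\[
  \eps_k=2^{-k-1}(1\wedge t),\qquad t_k=t-\eps_k,\qquad
  Z_k=X_{t_k}+\sigma_{t_k}(B_t-B_{t_k}).
\]
Conditioning on $\Fs_{t_k}$ shows that $Z_k$ has the density
\[
  f_k(y)=\E\bigl[g_{\eps_ka_{t_k}}(y-X_{t_k})\bigr].
\]
For $k\geq1$ we condition $Z_{k-1}$ on the \emph{same} $\sigma$-field. We have
\[
  Z_{k-1}=Y_k+\sigma_{t_{k-1}}(B_t-B_{t_k}),\qquad
  Y_k:=X_{t_{k-1}}+\sigma_{t_{k-1}}(B_{t_k}-B_{t_{k-1}}),
\]
and $Y_k$ is $\Fs_{t_k}$-measurable. Hence $u_k:=f_k-f_{k-1}$ is given by
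\begin{equation}\label{e:id}
  u_k(y)=\E\bigl[g_{\eps_ka_{t_k}}(y-X_{t_k})-g_{\eps_ka_{t_{k-1}}}(y-Y_k)\bigr].
\end{equation}
The distance between the parameters of these two Gaussians is
\[
  \delta_k:=\eps_k^{-1/2}|X_{t_k}-Y_k|+|a_{t_k}-a_{t_{k-1}}|.
\]
We also set $u_0=f_0$ and $\delta_0=1$.

\begin{proposition}\label{p:core}
For $k\geq0$, $j\in\{0,1\}$ and $p\in[1,\infty]$,
\begin{equation}\label{e:uk}
  \|\nabla^ju_k\|_p\lesssim\eps_k^{-\frac j2-\frac d{2p'}}\,\E[\delta_k].
\end{equation}
If $\sum_k\|u_k\|_p<\infty$ for some $p$, then $X_t$ has the density $\rho_t=\sum_ku_k$. In particular, if $\gamma\in(0,1)$ and $\E[\delta_k]\leq M2^{-k\gamma/2}$ for all $k\geq0$, then
\[
  \|\rho_t\|_{B^\gamma_{1,\infty}}\lesssim M(1\wedge t)^{-\gamma/2}.
\]
\end{proposition}

\begin{proof}
A Gaussian density is a Lipschitz function of its parameters (Lemma~\ref{l:gauss}). Applying this under the expectations defining $u_k$ gives \eqref{e:uk}. If the series converges, then $f_k\to f:=\sum_ku_k$ in $L^p$. Since $Z_k\to X_t$ almost surely, for every $\phi\in C_c(\R^d)$ we get
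\[
  \int\phi f=\lim_k\E[\phi(Z_k)]=\E[\phi(X_t)].
\]
The last claim follows from \eqref{e:uk} with $p=1$ by summing a geometric series (Lemma~\ref{l:sum}).
\end{proof}

\begin{theorem}\label{t:core}
Assume \eqref{e:hyp} and let $X$ solve \eqref{e:sde}. For every $t>0$, $X_t$ has a density $\rho_t$, and
$\|\rho_t\|_{B^\gamma_{1,\infty}}\lesssim(1\wedge t)^{-\gamma/2}$
for every $\gamma\in(0,\beta]$.
\end{theorem}

\begin{proof}
Let $k\geq1$, $s=t_{k-1}$ and $\eps=\eps_k$, so that $t_k=s+\eps$. The coefficients are bounded, so by the Burkholder--Davis--Gundy inequality $\Theta_k:=\sup_{s\leq r\leq t_k}|X_r-X_s|$ satisfies
\begin{equation}\label{e:osc}
  \E_s[\Theta_k^n]\lesssim\eps^{n/2}\qquad\text{for each }n>0.
\end{equation}
Now
\[
  X_{t_k}-Y_k=\int_s^{t_k}b(X_r)\,dr+\int_s^{t_k}(\sigma_r-\sigma_s)\,dB_r,
\]
and $|a_r-a_s|\lesssim|\sigma_r-\sigma_s|\lesssim\Theta_k^\beta$ for $r\in[s,t_k]$. The It\^o isometry gives
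\begin{equation}\label{e:delta}
  \E_s[\delta_k^2]\lesssim\eps+\E_s[\Theta_k^{2\beta}]\lesssim\eps^\beta.
\end{equation}
Thus $\E[\delta_k]\lesssim2^{-k\beta/2}$, and Proposition~\ref{p:core} applies.
\end{proof}

For comparison, the bound in \cite[Proposition 2.2]{Rom} requires $\gamma<\beta$ and has an exponent larger than $\frac{1+\beta}{2\beta}\gamma$ in place of $\frac\gamma2$.

\section{A local estimate}\label{s:local}

We now make no assumption on the coefficients outside an open set $D$. The proof in \cite{Rom} introduces a second equation and uses the Markov property, following \cite{DeM}. We only insert a weight in $f_k$, a device already used in \cite{FP,DF} near the zeros of $\sigma$.

\begin{theorem}\label{t:local}
Assume that $b$ is bounded on $D$, that $\sigma\in C^\beta(D)$ with $\beta\in(0,1)$, and that $\det(\sigma\sigma^\star)>0$ on $D$. Let $X$ solve \eqref{e:sde}, and let $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$. For every $t>0$ the measure $\chi(y)\Prob[X_t\in dy]$ has a density $f$, and
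\[
  \|f\|_{B^\beta_{1,\infty}}\lesssim(1\wedge t)^{-\beta/2}.
\]
In particular, on every ball $D'$ with closure in $D$, $X_t$ has a density in $B^\gamma_{1,\infty}(D')$ for all $\gamma\in(0,\beta]$.
\end{theorem}

\begin{proof}
Choose a bounded open set $U$ with $\operatorname{supp}\chi\subset U$ and $\overline U\subset D$. Choose $\Lambda$ so that $\sigma\sigma^\star\in\Sc$ on $\overline U$. Keep the notation of Section~\ref{s:core}, put $\chi_k=\chi(X_{t_k})$, and redefine
\[
  f_k(y)=\E\bigl[\chi_k\,g_{\eps_ka_{t_k}}(y-X_{t_k})\bigr],
\]
where a term with zero weight is read as zero. For $\phi\in C_c(\R^d)$,
\[
  \int\phi f_k=\E[\chi_k\phi(Z_k)]\longrightarrow\E[\chi(X_t)\phi(X_t)],
\]
because $Z_k\to X_t$ on $\{\chi(X_t)>0\}$. By Lemma~\ref{l:sum} it is therefore enough to prove that $u_0=f_0$ and $u_k=f_k-f_{k-1}$ satisfy
\begin{equation}\label{e:goal}
  \|\nabla^ju_k\|_1\lesssim2^{-k\beta/2}\eps_k^{-j/2},\qquad j=0,1.
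\end{equation}

For $k=0$ this follows from Lemma~\ref{l:gauss}. Let $k\geq1$, $s=t_{k-1}$ and $\eps=\eps_k$. As before, $u_k=\E[\chi_kG-\chi_{k-1}G']$, where $G$ and $G'$ are the two Gaussians in \eqref{e:id}. If both weights are positive, both covariances are in $\eps\Sc$, and we write the integrand as $(\chi_k-\chi_{k-1})G+\chi_{k-1}(G-G')$. Otherwise at most one term is present, and its weight is $|\chi_k-\chi_{k-1}|$. So Lemma~\ref{l:gauss} gives
\begin{equation}\label{e:loc}
  \eps^{j/2}\|\nabla^ju_k\|_1\lesssim
  \E|\chi_k-\chi_{k-1}|+\E[1\wedge\delta_k;\ \chi_{k-1}>0].
\end{equation}
By It\^o's formula, $\chi(X)$ has bounded drift and diffusion coefficients. Hence the first term is $O(\eps^{1/2})$.

For the second term let $\tau=t_k\wedge\inf\{r\geq s:X_r\notin U\}$ and
\[
  \delta^\tau=\eps^{-1/2}|X_\tau-X_s-\sigma_s(B_\tau-B_s)|+|a_\tau-a_s|.
\]
Either $\tau=s$, or $X$ stays in $\overline U$ during $[s,\tau]$. So the computations \eqref{e:osc} and \eqref{e:delta}, with the integrals stopped at $\tau$, give $\E|X_\tau-X_s|^2\lesssim\eps$ and $\E[\delta^\tau]\lesssim\eps^{\beta/2}$. On $\{\tau=t_k\}$ we have $\delta_k=\delta^\tau$. On $\{\tau<t_k,\ \chi_{k-1}>0\}$ we have
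\[
  |X_\tau-X_s|\geq\operatorname{dist}(\operatorname{supp}\chi,U^c)>0,
\]
so this event has probability $O(\eps)$. The right-hand side of \eqref{e:loc} is thus $O(\eps^{\beta/2})$, which proves \eqref{e:goal}. For the last claim take $\chi=1$ on $D'$.
\end{proof}

Covering by countably many balls, we also obtain the existence statements of \cite[Proposition 3.1 and Corollary 4.2]{Rom}.

\begin{corollary}
If $b$ is locally bounded and $\sigma$ is locally H\"older continuous, then for $t>0$ the law of $X_t$ is absolutely continuous on $\{\det(\sigma\sigma^\star)>0\}$.
\end{corollary}

\begin{remark}
The statement of \cite[Theorem 4.1]{Rom} says $\beta>0$, and we read it within that paper's standing range $\beta\in(0,1)$. Its conclusion for $\beta=1$ follows by lowering $\beta$. For $\beta>1$ a bounded drift is not enough. Indeed, take $d=1$, $\sigma=1$ and $w(y)=\exp(2\int_0^yb)$. By the classical theory of one-dimensional diffusions, $\rho_t=wq_t$ with $q_t>0$ and $wq_t'$ locally absolutely continuous. Since $\rho_t'=2b\rho_t+wq_t'$, local regularity $B^\gamma_{1,\infty}$ of $\rho_t$ with $\gamma\in(1,2)$ would force $b$ to be locally in $B^{\gamma-1}_{1,\infty}$.
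\end{remark}

\section{Integrable drift}\label{s:drift}

In this section $X$ is a solution on $[0,T]$ of
\begin{equation}\label{e:rough}
  dX_t=b(t,X_t)\,dt+dB_t,\qquad X_0=x,
\end{equation}
and constants may depend on $T$.

\begin{theorem}\label{t:drift}
Let $b\in L^q(0,T;L^p(\R^d))$ with $\frac2q+\frac dp<1$. For every $t\in(0,T]$, $X_t$ has a density $\rho_t$. For every $\gamma\in(0,1)$ with $\gamma\leq1-\frac2q$,
\[
  \|\rho_t\|_{B^\gamma_{1,\infty}}\lesssim(1\wedge t)^{-\gamma/2}.
\]
\end{theorem}

This contains \cite[Theorem 5.1]{Rom}, where $\gamma<1-\frac2q$ and the exponent $\frac\gamma2$ is replaced by any $e_\gamma>\frac{1-1/q}{1-2/q-d/p}\gamma$.

We first bound the mean size of the drift. Integrated estimates of this type are well known \cite{KR}, and stopping followed by absorption is a standard way to obtain them. We give a full proof, which assumes no a priori bound on the density. Put $N(t)=\|b(t,\cdot)\|_p$ and $\alpha=\frac d{2p}$.

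\begin{lemma}\label{l:drift}
For almost every $t\in(0,T]$, $\E|b(t,X_t)|\lesssim N(t)t^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $\kappa=\frac12+\alpha$. The assumption on $p$ and $q$ says exactly that $\kappa q'<1$. Set $\tau_n=T\wedge\inf\{t:\int_0^t|b(s,X_s)|\,ds\geq n\}$ and
\[
  X^n_t=x+\int_0^{t\wedge\tau_n}b(s,X_s)\,ds+B_t,\qquad
  m(t)=\E[|b(t,X_t)|;\ t<\tau_n].
\]
Then $\int_0^Tm\leq n$. Apply Proposition~\ref{p:core} to $X^n$, with $\sigma_s=I$ and with exponent $p'$. For $k\geq1$ we have $\E[\delta_k]\leq\eps_k^{-1/2}\int_{t_{k-1}}^{t_k}m$. Since $t_0\geq t/2$ and $t-s\leq2\eps_k$ on $[t_{k-1},t_k]$,
\[
  \sum_k\|u_k\|_{p'}\leq C_0\Bigl(t^{-\alpha}+\int_{t/2}^t(t-s)^{-\kappa}m(s)\,ds\Bigr),
\]
with $C_0$ independent of $n$. The right-hand side is finite for almost every $t$, and then it bounds the $L^{p'}$ norm of the density of $X^n_t$. As $X_t=X^n_t$ on $\{t<\tau_n\}$, H\"older's inequality gives, almost everywhere,
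\[
  m(t)\leq C_0N(t)t^{-\alpha}+Vm(t),\qquad
  Vm(t):=C_0N(t)\int_{t/2}^t(t-s)^{-\kappa}m(s)\,ds.
\]
Since $\kappa q'<1$, we can fix $\lambda>0$ such that
\[
  2^\alpha C_0\,\|N\|_{L^q(0,T)}\,\|r^{-\kappa}e^{-\lambda r}\|_{L^{q'}(0,T)}\leq\tfrac12 .
\]
Let $w(t)=2C_0N(t)t^{-\alpha}e^{\lambda t}$. By H\"older's inequality and Fubini's theorem,
\[
  Vw\leq\tfrac12w,\qquad
  \int_0^Te^{-\lambda t}Vv\,dt\leq\frac12\int_0^Te^{-\lambda t}v\,dt
  \quad\text{for all }v\geq0.
\]
Take $v=(m-w)^+$. The first inequality gives $m\leq\frac12w+V(w+v)\leq w+Vv$, so $v\leq Vv$. As $v$ is integrable, the second forces $v=0$. Thus $m\leq w$ almost everywhere, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:drift}]
Apply Proposition~\ref{p:core} to $X$ itself. By the lemma and H\"older's inequality, for $k\geq1$,
\[
  \E[\delta_k]\lesssim\eps_k^{-\frac12}\,t^{-\alpha}\int_{t_{k-1}}^{t_k}N(s)\,ds
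  \lesssim t^{\frac12-\frac1q-\alpha}\,2^{-k(\frac12-\frac1q)}
  \lesssim2^{-k\gamma/2},
\]
because $\frac12-\frac1q-\alpha>0$.
\end{proof}

\section{More summability}\label{s:more}

We return to assumption \eqref{e:hyp}. As in \cite[Section 6]{Rom}, we exploit the integrability of the density at earlier times. Here this only requires estimating \eqref{e:id} pointwise, and the step can be repeated.

\begin{theorem}\label{t:more}
Assume \eqref{e:hyp} and let $X$ solve \eqref{e:sde}. For every $p\in[1,\infty]$ and $t>0$,
\[
  \|\rho_t\|_{B^\beta_{p,\infty}}\lesssim(1\wedge t)^{-\frac\beta2-\frac d{2p'}}.
\]
In particular $\rho_t$ is bounded and H\"older continuous with exponent $\beta$.
\end{theorem}

\begin{proof}
Let $k\geq1$, $s=t_{k-1}$, $\eps=\eps_k$ and
\[
  R=1+\eps^{-1/2}(|X_{t_k}-X_s|+|Y_k-X_s|).
\]
By \eqref{e:osc} and the definition of $Y_k$, each moment of $R$ given $\Fs_s$ is bounded by a constant. So \eqref{e:delta} and the Cauchy--Schwarz inequality give $\E_s[\delta_kR^{d+1}]\lesssim\eps^{\beta/2}$. Insert in \eqref{e:id} the pointwise bound \eqref{e:point}, centred at $z_0=X_s$, and condition on $\Fs_s$. With the kernel $K_\eps$ of Lemma~\ref{l:gauss}, we find
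\begin{equation}\label{e:conv}
  |\nabla^ju_k(y)|\lesssim\eps^{-\frac j2}\,\E\bigl[\delta_kR^{d+1}K_\eps(y-X_s)\bigr]
  \lesssim\eps^{\frac{\beta-j}2}(K_\eps*\rho_s)(y).
\end{equation}

Call an exponent $r$ \emph{good} if $\|\rho_t\|_r\lesssim(1\wedge t)^{-d/(2r')}$ for all $t>0$. Clearly $1$ is good. Let $r$ be good, and let $p\geq r$ be such that $\theta:=\frac dr-\frac dp<\beta$. Young's inequality and $1\wedge s\geq\eps_0$ give
\[
  \|K_\eps*\rho_s\|_p\lesssim\eps^{-\frac\theta2}\eps_0^{-\frac d{2r'}}
  =2^{k\theta/2}\eps_0^{-\frac d{2p'}}.
\]
By \eqref{e:conv} for $k\geq1$ and \eqref{e:uk} for $k=0$,
\begin{equation}\label{e:boot}
  \|\nabla^ju_k\|_p\lesssim\eps_0^{-\frac d{2p'}}\,2^{-k(\beta-\theta)/2}\,\eps_k^{-j/2},
  \qquad j=0,1.
\end{equation}
Summing over $k$ with $j=0$ shows that $p$ is good. Lowering $1/p$ by at most $\beta/(2d)$ at a time, we see in finitely many steps that every $p\in[1,\infty]$ is good. We may then take $r=p$, so that $\theta=0$ in \eqref{e:boot}, and Lemma~\ref{l:sum} concludes the proof.
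\end{proof}

\section{An application: path-dependent equations}\label{s:path}

Let $dX_t=b_t\,dt+\sigma_t\,dB_t$, with progressively measurable coefficients, $b$ bounded and $\sigma_t\sigma_t^\star\in\Sc$. Assume that, for a non-decreasing function $\omega$,
\[
  |\sigma_u-\sigma_s|\leq\omega\Bigl(\sup_{s\leq r\leq u}|X_r-X_s|\Bigr),\qquad s\leq u.
\]

\begin{proposition}
If $\omega(r)\lesssim r^\beta$, the conclusions of Theorems~\ref{t:core} and~\ref{t:more} hold. If only $\int_0^1\omega(r)\frac{dr}r<\infty$, then $X_t$ has a density for every $t>0$.
\end{proposition}

\begin{proof}
In the first case \eqref{e:osc} and \eqref{e:delta} still hold, and the two proofs use nothing else about the equation. In the second case we may assume that $\omega$ is bounded, because $\sigma$ is. The computation \eqref{e:delta}, then \eqref{e:osc} and Chebyshev's inequality, give
\[
  \E[\delta_k^2]\lesssim\eps_k+\E[\omega(\Theta_k)^2]
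  \lesssim\omega(\eps_k^{1/4})^2+\eps_k^{1/2}.
\]
Hence $\sum_k\E[\delta_k]<\infty$, and Proposition~\ref{p:core} applies with $p=1$.
\end{proof}

\begin{remark}
The first statement strengthens \cite[Proposition 7.1]{Rom}. In \cite{BC} the modulus $\omega(r)=(\log\frac1r)^{-2-\eta}$, with $\eta>0$, yields a density in $L\log L$. For existence alone, $(\log\frac1r)^{-1-\eta}$ is enough.
\end{remark}

\appendix
\section{Two calculus lemmas}\label{s:app}

\subsection{Besov norms}
For $\gamma\in(0,1)$ and $p\in[1,\infty]$ we use the norm
\[
  \|f\|_{B^\gamma_{p,\infty}}=\|f\|_p+\sup_{0<|h|\leq1}|h|^{-\gamma}\|\Delta_hf\|_p,
  \qquad\Delta_hf=f(\cdot+h)-f.
\]
It is non-decreasing in $\gamma$, and for $p=\infty$ it is a H\"older norm. The space on a ball consists of restrictions. In \cite{Rom} the spaces are defined as closures of the Schwartz class. This does not affect the comparison of results: if $p<\infty$ and the norm above is finite, then mollification and truncation show that $f$ lies in that closure for every smaller exponent.

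\subsection{Gaussian densities}
Set $K(y)=(1+|y|)^{-d-1}$ and $K_\eps(y)=\eps^{-d/2}K(y/\sqrt\eps)$.

\begin{lemma}\label{l:gauss}
Let $\eps>0$, $a,a'\in\Sc$ and $z,z',z_0\in\R^d$. Put
\[
  W=g_{\eps a}(\cdot-z)-g_{\eps a'}(\cdot-z'),\qquad
  \delta=\eps^{-1/2}|z-z'|+|a-a'|.
\]
For $j\in\{0,1\}$ and $p\in[1,\infty]$, with constants depending only on $d$ and $\Lambda$,
\begin{gather}
  \|\nabla^jg_{\eps a}\|_p\lesssim\eps^{-\frac j2-\frac d{2p'}},\qquad
  \|\nabla^jW\|_p\lesssim\delta\,\eps^{-\frac j2-\frac d{2p'}},\label{e:norm}\\
  |\nabla^jW(y)|\lesssim\delta\,\eps^{-\frac j2}
  \Bigl(1+\frac{|z-z_0|+|z'-z_0|}{\sqrt\eps}\Bigr)^{d+1}K_\eps(y-z_0).\label{e:point}
\end{gather}
\end{lemma}

\begin{proof}
By scaling and translation, take $\eps=1$ and $z_0=0$. For $a\in\Sc$, the function $g_a(y)$ and its derivatives in $(a,y)$ of order at most two are bounded by $C(1+|y|)^4e^{-|y|^2/(2\Lambda)}\lesssim K(y)$. This gives the first bound. Since $\Sc$ is convex, we can differentiate along the segment from $(a',z')$ to $(a,z)$ to get
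\[
  |\nabla^jW(y)|\lesssim\delta\int_0^1K(y-z_\lambda)\,d\lambda,
  \qquad z_\lambda=\lambda z+(1-\lambda)z'.
\]
Taking $L^p$ norms completes \eqref{e:norm}. Finally, $1+|y|\leq(1+|z_\lambda|)(1+|y-z_\lambda|)$ gives $K(y-z_\lambda)\leq(1+|z_\lambda|)^{d+1}K(y)$, and \eqref{e:point} follows.
\end{proof}

\subsection{Dyadic sums}
The last lemma is Bernstein's classical argument from approximation theory.

\begin{lemma}\label{l:sum}
Let $\gamma\in(0,1)$, $p\in[1,\infty]$ and $\eps_k=2^{-k}\eps_0$ with $0<\eps_0\leq1$. Assume that $u_k\in C^1(\R^d)$ satisfy
\[
  \|\nabla^ju_k\|_p\leq M2^{-k\gamma/2}\eps_k^{-j/2},\qquad k\geq0,\ j=0,1.
\]
Then $f=\sum_ku_k$ converges in $L^p$, and $\|f\|_{B^\gamma_{p,\infty}}\leq C_\gamma M\eps_0^{-\gamma/2}$.
\end{lemma}

\begin{proof}
The case $j=0$ gives the convergence and $\|f\|_p\lesssim M$. Let $\eta=|h|/\sqrt{\eps_0}$. We bound $\|\Delta_hu_k\|_p$ by $|h|\,\|\nabla u_k\|_p$ if $2^{k/2}\eta\leq1$, and by $2\|u_k\|_p$ otherwise. Then
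\[
  \|\Delta_hf\|_p\leq M\eta\sum_{2^{k/2}\leq1/\eta}2^{k(1-\gamma)/2}
  +2M\sum_{2^{k/2}>1/\eta}2^{-k\gamma/2}\lesssim M\eta^\gamma.\qedhere
\]
\end{proof}

\end{document}
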